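\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}

\title[Symmetric powers via partial fractions]
{Symmetric powers for elementary abelian $p$-groups via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C20, 13A50}
\keywords{symmetric powers, elementary abelian $p$-groups, relative
projectivity, modular invariants, partial fractions}

\begin{document}

\begin{abstract}
Let $\kk$ be a field of characteristic $p$, let $W$ be a faithful
indecomposable two-dimensional module for an elementary abelian $p$-group $E$
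of order $q$, and put $V=S^m(W)$, where $m<q$. Elmer proved that, modulo
summands projective relative to subgroups of order at most $m$, the module
$S^d(V^*)$ vanishes for $q-m\leq d<q$ and depends only on $d$ modulo $q$. We
give a short and elementary proof. For every $d\geq q-m$ we write $S^d(V^*)$
as a direct sum of explicit subspaces, one for each subset of $E$ with at most
$m$ elements, which $E$ permutes by translating the subsets. The only
ingredients are Vandermonde's determinant and Vandermonde's binomial identity.
We also deduce Elmer's degree bounds for $\kk[V]^E$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariants and degree bounds}

Let $V$ be a finite-dimensional module for a finite group $G$ over a field
$\kk$. We write $\kk[V]=\bigoplus_{d\geq0}S^d(V^*)$ for the symmetric algebra
on its dual, and $\beta(\kk[V]^G)$ for the least $b$ such that the algebra of
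invariants $\kk[V]^G$ is generated in degrees at most $b$. When $|G|$ is
invertible in $\kk$, this number is at most $|G|$, by work of Noether,
Fleischmann \cite{Fleischmann} and Fogarty \cite{Fogarty}. In the modular case
the general bound, due to Symonds \cite{Symonds}, grows with $\dim V$. Much
better bounds hold for particular modules. Fleischmann, Sezer, Shank and
Woodcock \cite{FSSW} found the exact values for groups of prime order, and
Elmer \cite{Elmer} obtained a bound of the same shape in the following
setting.

Throughout, $\kk$ is any field of characteristic $p>0$, $E$ is an elementary
abelian group of order $q=p^n$, and $W$ is a faithful indecomposable
$\kk E$-module of dimension two.

\begin{Theorem}[{\cite[Theorem 1.1]{Elmer}}]\label{thm:bound}
If $m<p$ and $V=S^m(W)$, then $\beta(\kk[V]^E)\leq\max(q,2q-3)$.
\end{Theorem}

The bound is stated in \cite{Elmer} as $2q-3$. Taking the maximum changes it
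only for $q=2$, and there the change is necessary, since $\kk[W]^E$ needs a
quadratic generator.

\subsection{Transfer ideals}

For a subgroup $H\leq G$ and an $H$-fixed element $f$ of a $\kk G$-module, the
transfer of $f$ is the $G$-fixed element
$\Tr_H^G(f)=\sum_{\sigma H\in G/H}\sigma f$. On $\kk[V]^H$ this map is
$\kk[V]^G$-linear, so each set $\X$ of subgroups determines an ideal
$I^G_\X=\sum_{H\in\X}\Tr^G_H(\kk[V]^H)$ of $\kk[V]^G$. Wehlau \cite{Wehlau}
described generators modulo transfers for groups of order $p$. For $E$ one has
the following.

\begin{Theorem}[{\cite[Theorem 1.3, Proposition 4.2]{Elmer}}]\label{thm:quotient}
Suppose $m<q$ and $V=S^m(W)$, and let $\X$ consist of the subgroups of $E$ of
order at most $m$. Then the algebra $\kk[V]^E/I^E_\X$ is generated in degrees
at most $q$. The same is therefore true modulo the transfers from all proper
subgroups.
\end{Theorem}

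\subsection{Projectivity and periodicity of symmetric powers}

Both results depend on the structure of $S^d(V^*)$ as a $\kk E$-module. This
is the subject of the main theorem of \cite{Elmer}, which for $q=p$ goes back
to Almkvist and Fossum \cite{AF}.

\begin{Theorem}[{\cite[Theorems 1.5 and 1.6]{Elmer}}]\label{thm:main}
Suppose $m<q$ and $V=S^m(W)$, and let $\X$ consist of the subgroups of $E$ of
order at most $m$.
\begin{enumerate}
\item[(i)] If $q-m\leq d<q$, then $S^d(V^*)$ is projective relative to $\X$.
\item[(ii)] If $d\geq 0$ leaves remainder $d'$ on division by $q$, then
$S^d(V^*)\cong S^{d'}(V^*)\oplus P$, where $P$ is projective relative to $\X$.
\end{enumerate}
\end{Theorem}

The only proof we know of in the literature is the original one, which is also
the source given in the recent paper \cite{ElmerKadr}. It takes place in
relative stable module categories. It runs by induction on the rank of $E$,
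starting from the theorem of Almkvist and Fossum, with an inner induction on
$m$ that divides into several cases and a final induction on the order of the
subgroups.

Our purpose is to replace this argument by one identity. In suitable
coordinates $\kk[V]=\kk[x_0,\ldots,x_m]$, the group $E$ is an additive subgroup
of $\kk$, and the orbit of $x_0$ consists of the forms
$\ell_\alpha=\sum_i\alpha^ix_i$ with $\alpha\in E$. We show that for
$d\geq q-m$
\begin{equation}\label{eq:intro}
S^d(V^*)=\bigoplus_{T\subseteq E,\ |T|\leq m}
\Bigl(\prod_{\alpha\in E\setminus T}\ell_\alpha\Bigr)\,
\kk[x_{|T|},\ldots,x_m]_{d-q+|T|}.
\end{equation}
The term $T=\emptyset$ is a copy of $S^{d-q}(V^*)$. The other terms are
permuted by $E$, and the stabiliser of a non-empty set $T$ has at most $|T|$
elements. Theorem \ref{thm:main} can be read off from this, including the case
$q=p$.

As a statement about vector spaces, \eqref{eq:intro} is of a familiar kind.
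Divided by $\prod_{\alpha\in E}\ell_\alpha$, it is a partial fraction expansion
with poles along a hyperplane arrangement; see Horiuchi and Terao \cite{HT} for
such expansions. For $d=q-m$ it gives the interpolation basis of Chung and Yao
\cite{ChungYao}, and the same products of linear forms generate the ideals of
star configurations \cite{GHM}. Products omitting one member of an orbit have
been used to find induced submodules of symmetric powers, for instance by
Koll\'ar and Tiep \cite{KT}. The shape of \eqref{eq:intro} was suggested by
Hermite reciprocity, $S^d(S^m(W)^*)\cong\Lambda^m(S^{d+m-1}(W))$, which holds
in every characteristic \cite{AFPRW,MW}. None of these results is used below.
What we add is the observation that the numerators in the expansion can be
taken from $E$-stable subalgebras, so that it decomposes the whole module.

\subsection{Outline}

Section \ref{sec:induced} recalls a standard fact about induced modules.
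Theorem \ref{thm:main} is proved in Sections \ref{sec:coordinates} and
\ref{sec:main}. Section \ref{sec:maximal}, on which nothing else depends,
recovers the multiplicity formula that carries the induction in \cite{Elmer}.
Theorems \ref{thm:bound} and \ref{thm:quotient} are deduced in Section
\ref{sec:invariants}, along the lines of \cite{Elmer} and \cite{FSSW}.

\section{Relative projectivity and induced modules}\label{sec:induced}

For $H\leq G$ and a $\kk H$-module $L$, put
$L{\uparrow}_H^G=\kk G\otimes_{\kk H}L$. A $\kk G$-module is \emph{projective
relative to} a set $\X$ of subgroups if it is a summand of a direct sum of
modules $L{\uparrow}_H^G$ with $H\in\X$. The modules we meet will themselves be
such direct sums, for the following reason.

\begin{Lemma}\label{lem:induced}
Let $\Omega$ be a finite $G$-set, with stabilisers $G_\omega$ and a set
$\Omega_0$ of orbit representatives. Suppose that a $\kk G$-module $M$ is the
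direct sum of subspaces $M_\omega$, $\omega\in\Omega$, and that
$\sigma M_\omega=M_{\sigma\omega}$ for all $\sigma\in G$ and
$\omega\in\Omega$. Then
\[
M\cong\bigoplus_{\omega\in\Omega_0}M_\omega{\uparrow}_{G_\omega}^G
\qquad\text{and}\qquad
M^G=\sum_{\omega\in\Omega_0}\Tr_{G_\omega}^G\bigl(M_\omega^{G_\omega}\bigr).
\]
\end{Lemma}

\begin{proof}
The $\kk G$-map $\sigma\otimes v\mapsto\sigma v$ takes $\sigma\otimes M_\omega$
bijectively to $M_{\sigma\omega}$, which gives the isomorphism. If
$v=\sum_\omega v_\omega$ is fixed by $G$, then
$v_{\sigma\omega}=\sigma v_\omega$ for all $\sigma$ and $\omega$. Hence
$v_\omega$ is fixed by $G_\omega$ and
$v=\sum_{\omega\in\Omega_0}\Tr^G_{G_\omega}(v_\omega)$.
\end{proof}

\section{A decomposition of the symmetric powers}

\subsection{The representations}\label{sec:coordinates}

A $p$-group acts unitriangularly in characteristic $p$, and $W$ is faithful.
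We may therefore identify $E$ with an additive subgroup of $\kk$ so that
$\alpha\cdot X=X$ and $\alpha\cdot Y=Y-\alpha X$ for some basis $X,Y$ of $W$.
Fix $0\leq m<q$. Setting $X=1$ and $Y=t$ identifies $V=S^m(W)$ with the
polynomials $v(t)$ of degree at most $m$, with action
$(\alpha\cdot v)(t)=v(t-\alpha)$.

Let $x_i\in V^*$ pick out the coefficient of $t^i$, and let
\[
\ell_\beta=x_0+\beta x_1+\cdots+\beta^mx_m
\]
be evaluation at $\beta\in E$. The action on $V^*$ satisfies
\begin{equation}\label{eq:action}
\alpha\cdot\ell_\beta=\ell_{\alpha+\beta},\qquad
\alpha\cdot x_i=\sum_{j=i}^m\binom{j}{i}\alpha^{j-i}x_j.
\end{equation}
Put $R=\kk[V]$. A subscript $d$ on a graded space denotes the part of degree
$d$, which is zero for $d<0$; thus $R_d=S^d(V^*)$. For $0\leq i\leq m$ and for
$T\subseteq E$ with $|T|\leq m$, define
\[
A(i)=\kk[x_i,\ldots,x_m],\qquad
N_T=\prod_{\alpha\in E\setminus T}\ell_\alpha,\qquad
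M(T)=N_T\,A(|T|).
\]
By \eqref{eq:action}, each $A(i)$ is $E$-stable and
$\alpha\cdot N_T=N_{\alpha+T}$. Hence
\begin{equation}\label{eq:permute}
\alpha\cdot M(T)=M(\alpha+T)\qquad(\alpha\in E).
\end{equation}
The product $N=N_\emptyset$ is an invariant of degree $q$, and
$M(\emptyset)=NR$.

\subsection{Main results}\label{sec:main}

\begin{Prop}\label{prop:decomp}
If $d\geq q-m$, then $R_d=\bigoplus_{T\subseteq E,\ |T|\leq m}M(T)_d$.
\end{Prop}

\begin{proof}
We first show that the sum is direct. Suppose that $\sum_UN_Uf_U=0$, where the
$f_U\in A(|U|)$ are not all zero. Choose $T$ of greatest size $i$ with
$f_T\neq0$, and let $\pp$ be the ideal of $R$ generated by the $\ell_\alpha$
with $\alpha\in T$. Any other $U$ with $f_U\neq0$ omits some element of $T$, so
$N_U\in\pp$. Therefore $N_Tf_T\in\pp$.

By Vandermonde's determinant, the forms $\ell_\alpha$ $(\alpha\in T)$ together
with $x_i,\ldots,x_m$ are a basis of $V^*$. Thus $R=\pp\oplus A(i)$, so $\pp$
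is prime and $f_T\notin\pp$. By the same determinant, any $i+1\leq m+1$ of the
forms $\ell_\beta$ are linearly independent, so none of the linear factors of
$N_T$ lies in $\pp$. Hence $N_Tf_T\notin\pp$, a contradiction.

It remains to count dimensions. If $|T|=i$, then $M(T)_d$ is a copy of the
space of forms of degree $d-q+i$ in $m-i+1$ variables, and has dimension
$\binom{d+m-q}{m-i}$. This is correct even when $d-q+i<0$, because then
$0\leq d+m-q<m-i$. By Vandermonde's identity the direct sum has dimension
\[
\sum_{i=0}^m\binom{q}{i}\binom{d+m-q}{m-i}=\binom{d+m}{m}=\dim R_d.\qedhere
\]
\end{proof}

\begin{Corollary}\label{cor:main}
If $d\geq q-m$, then $R_d=NR_{d-q}\oplus C_d$ as $\kk E$-modules, where $C_d$
is a direct sum of modules induced from subgroups of order at most $m$.
\end{Corollary}

\begin{proof}
Take $C_d=\bigoplus_{1\leq|T|\leq m}M(T)_d$. A non-empty set $T$ is a union of
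cosets of its stabiliser $E_T=\{\alpha\in E:\alpha+T=T\}$, so
$|E_T|\leq|T|\leq m$. Now use \eqref{eq:permute} and Lemma \ref{lem:induced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $q-m\leq d<q$, then $R_{d-q}=0$ and $R_d=C_d$, which is (i). If $d\geq q$,
then $R_d\cong R_{d-q}\oplus C_d$. Repeating this gives
$R_d\cong R_{d'}\oplus C_{d'+q}\oplus\cdots\oplus C_d$, which is (ii).
\end{proof}

\begin{rem}\label{rem:B}
In \cite[Corollary 3.10]{Elmer} the theorem is expressed in terms of the
submodule $B_{d,m}\subseteq R_d$ of forms whose degree in $x_0$ is less than
$q$. Since $N$ is monic of degree $q$ in $x_0$, we have
$B_{d,m}\cong R_d/NR_{d-q}\cong C_d$ for all $d\geq q-m$. So Corollary
\ref{cor:main} includes that statement.
\end{rem}

\begin{rem}
Little about $E$ has been used. Let $G$ be any group of order $q$, and let $V$
be a $\kk G$-module of dimension $m+1\leq q$. Suppose there is $\ell\in V^*$
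such that any $m+1$ members of the family $(\sigma\ell)_{\sigma\in G}$ are
linearly independent. For $T\subseteq G$ with $|T|\leq m$, the forms
$\sigma\ell$ $(\sigma\in T)$ span a free, hence injective, $\kk G_T$-module.
Choose a $G_T$-stable complement $L_T$ in $V^*$ for one $T$ in each orbit, and
put $L_{\sigma T}=\sigma L_T$. With the symmetric algebra on $L_T$ in place of
$A(|T|)$, the proofs above apply unchanged. Thus Theorem \ref{thm:main} holds
for $G$ and $V$.
\end{rem}

\subsection{Summands induced from maximal subgroups}\label{sec:maximal}

The formula of \cite[Proposition 3.7(ii)]{Elmer} now comes from counting
orbits. Let $n\geq2$ and $q'=q/p$. Write $L\simeq L'$ if the modules $L$ and
$L'$ become isomorphic after adding modules induced from subgroups of order
less than $q'$.

\begin{Prop}
Let $d\geq q-m$. Write $m=rq'+m'$ and $d=sq'+d'$ with $0\leq m',d'<q'$, and
put $R'=\kk[S^{m'}(W)]$. If $r+s<p$, then $C_d\simeq0$. Otherwise
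\[
C_d\simeq\bigoplus_{H\leq E,\ |H|=q'}
\bigl(R'_{d'}{\uparrow}_H^E\bigr)^{\oplus\nu},
\qquad
\nu=\frac1p\left[\binom{r+s}{r}-\binom{r+s-p}{r}\right].
\]
\end{Prop}

\begin{proof}
Only those $T$ whose stabiliser $H$ has order $q'$ contribute. For a given $H$
these are the unions of $j$ cosets of $H$, with $1\leq j\leq r<p$. For each $j$
they form $\frac1p\binom pj$ orbits, and
$M(T)_d\cong A(jq')_{(s-p+j)q'+d'}$ as $\kk H$-modules.

Let $P_a$ be the space of polynomials in $t$ of degree less than $a$. The
polynomial $\tau=\prod_{\alpha\in H}(t-\alpha)$ is $H$-invariant, so
\[
V=P_{q'}\oplus\tau P_{q'}\oplus\cdots\oplus\tau^{r-1}P_{q'}\oplus\tau^rP_{m'+1}
\]
as $\kk H$-modules. Moreover $P_{q'}^*\cong\kk H$, a basis being given by
evaluation at the points of $H$. The annihilator of the first $j$ summands is
spanned by $x_{jq'},\ldots,x_m$. Hence $A(jq')$ is isomorphic to a polynomial
ring over $R'$ whose variables form $r-j$ regular $H$-orbits.

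Decompose this ring as $\bigoplus_\mu\mu R'$, where $\mu$ runs over the
monomials in those variables. By Lemma \ref{lem:induced} we may discard the
$\mu$ not fixed by $H$. The others are the monomials in the $r-j$ orbit
products, each of which has degree $q'$. Also $R'_{aq'+d'}\simeq R'_{d'}$ for
$a\geq0$, by Theorem \ref{thm:main}(ii) for $H$. So, up to $\simeq$, the module
$M(T)_d$ consists of one copy of $R'_{d'}$ for each $(r-j+1)$-tuple of
non-negative integers with sum $s-p+j$. There are no such tuples if $r+s<p$.
Otherwise there are $\binom{r+s-p}{r-j}$, and Vandermonde's identity gives
$\frac1p\sum_{j=1}^r\binom pj\binom{r+s-p}{r-j}=\nu$.
\end{proof}

If $r+s<p$, then $m'+d'\geq q'$, so $R'_{d'}\simeq0$ over each $H$ by Theorem
\ref{thm:main}(i). The formula in \cite{Elmer} therefore also gives zero in
that case.

\section{Consequences for invariant theory}\label{sec:invariants}

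Theorems \ref{thm:bound} and \ref{thm:quotient} are trivial for $m=0$. As in
\cite[Section 4]{Elmer}, we treat more generally
\[
V=S^{m_1}(W)\oplus\cdots\oplus S^{m_r}(W),\qquad 1\leq m_j<q.
\]
Write $x_{0,j},\ldots,x_{m_j,j}$ for the coordinates on the $j$th summand, and
$N_j$ for the product of the orbit of $x_{0,j}$. The action of $E$ preserves
the multidegree $(d_1,\ldots,d_r)$ in these $r$ sets of variables. Let $\X$
consist of the subgroups of order at most $\max_jm_j$.

\begin{Prop}\label{prop:generators}
An invariant of multidegree $(d_1,\ldots,d_r)$ with $d_j\geq q-m_j$ lies in
$N_j\kk[V]^E+I^E_\X$. Consequently $\kk[V]^E$ is generated by
$N_1,\ldots,N_r$, the elements of $I^E_\X$, and the invariants with
$d_j<q-m_j$ for every $j$.
\end{Prop}

\begin{proof}
The part of $\kk[V]$ of this multidegree is
$\bigotimes_kS^{d_k}(S^{m_k}(W)^*)$. Decompose the $j$th factor by Proposition
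\ref{prop:decomp}. The resulting summands of the tensor product are permuted as
in \eqref{eq:permute}, so Lemma \ref{lem:induced} applies. The empty set
contributes the products of $N_j$ with invariants. Every other $T$ contributes
transfers from $E_T\in\X$. The second assertion follows by induction on the
degree.
\end{proof}

For $r=1$ the generators outside $I^E_\X$ have degree at most $q$. This proves
Theorem \ref{thm:quotient}.

\subsection{The degree bound}

Assume now that $m_j<p$ for every $j$, so that $\X=\{1\}$. Put
$D=q-2+r(q-1)$, and let $J$ be the ideal of $\kk[V]$ generated by the
homogeneous invariants of degrees $1,\ldots,q$. The next argument comes from
\cite{FSSW} and \cite[Proposition 4.3]{Elmer}; we include it for completeness.

\begin{Prop}\label{prop:coinvariants}
If $d>D$, then $\kk[V]_d\subseteq J$.
\end{Prop}

\begin{proof}
Lagrange interpolation on $E$ gives
\[
t^{q-1}=\sum_{\alpha\in E}\alpha^{q-1}
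\prod_{\beta\in E\setminus\{\alpha\}}\frac{t-\beta}{\alpha-\beta}.
\]
In each term the denominator is the product $c$ of the non-zero elements of
$E$. Comparing leading coefficients, we get
$\sum_{\alpha\in E}\alpha^{q-1}=c\neq0$.

Give $x_{i,j}$ weight $i$. We claim that $J$ contains every product
$u=u_1\cdots u_{q-1}$ of $q-1$ variables of positive weight. If $u_k=x_{i,j}$,
put $y_k=x_{i-1,j}$, and consider
\[
F=\sum_{\alpha\in E}\prod_{k=1}^{q-1}(\alpha\cdot y_k-y_k)
=\sum_{K\subseteq\{1,\ldots,q-1\}}
\Tr_1^E\Bigl(\prod_{k\in K}y_k\Bigr)\prod_{k\notin K}(-y_k).
\]
The term $K=\emptyset$ vanishes because $q=0$ in $\kk$, so $F\in J$. By
\eqref{eq:action}, $\alpha\cdot y_k-y_k$ is $i\alpha u_k$ plus a combination of
variables of greater weight, and $0<i<p$. Since $c\neq0$, it follows that $F$
is a non-zero multiple of $u$ plus a combination of products of the same kind
with greater total weight. The claim follows by downward induction on the total
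weight.

Each $N_j$ lies in $J$, is monic of degree $q$ in $x_{0,j}$, and involves no
other variable of weight zero. So $\kk[V]_d$ is spanned modulo $J$ by monomials
in which every $x_{0,j}$ has exponent at most $q-1$. When $d>D$, such a
monomial has at least $q-1$ factors of positive weight, and hence lies in $J$.
\end{proof}

\begin{Corollary}
We have $\beta(\kk[V]^E)\leq\max(q,\,q-2+r(q-1))$.
\end{Corollary}

\begin{proof}
Let $f$ be an invariant of multidegree $(d_1,\ldots,d_r)$ and total degree
$d>\max(q,D)$. Then $d_j\geq q-1\geq q-m_j$ for some $j$. By Proposition
\ref{prop:generators}, $f=N_jf'+\Tr_1^E(g)$ with $f'\in\kk[V]^E_{d-q}$ and
$g\in\kk[V]_d$. By Proposition \ref{prop:coinvariants}, $g=\sum_kh_kg_k$, where
each $h_k$ is a homogeneous invariant of degree between $1$ and $q$, and $g_k$
is homogeneous of degree $d-\deg h_k$. Therefore
\[
f=N_jf'+\sum_kh_k\Tr_1^E(g_k)
\]
is a polynomial in invariants of degree less than $d$.
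\end{proof}

Setting $r=1$ gives Theorem \ref{thm:bound}.

\end{document}
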